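\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Lp}[1]{\mathrm L^{#1}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ch}{\mathsf c_h}
\newcommand{\Pg}{\mathcal P_2(\Gamma)}
\newcommand{\Fm}{\mathcal F_m}
\newcommand{\IFm}{\mathcal I_m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\bigskip\noindent\textbf{#1}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the gradient flow structure\\ of nonlinear kinetic Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brigati, Carlier, Dolbeault and Quattrocchi have shown that kinetic Fokker--Planck equations with a porous medium diffusion in velocity describe the steepest descent of the free energy, and that the associated minimising-movement scheme converges strongly. We give a short proof of both theorems under the original hypotheses. The chain rule follows from an ordinary mollification in the frame of free transport and one pointwise inequality. Strong compactness follows from two properties of a single step of the scheme: it turns every translation of the phase space into another translation, and it contracts the $\Lp1$ distance. The contraction is proved by exchanging mass between two plans. We use no Wasserstein subdifferential calculus, optimal maps, Aubin--Lions theorem or De Giorgi interpolation.
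\\[6pt]
\textbf{2020 MSC} Primary: 49Q22. Secondary: 82C40, 35Q84, 35K55.
\\
\textbf{Keywords:} kinetic optimal transport $\cdot$ chain rule $\cdot$ JKO scheme $\cdot$ $\Lp1$-contraction
\end{abstract}

\section{Introduction and main results}\label{Sec:Intro}

Let $m\ge1$. On the phase space $\Gamma=\R^d\times\R^d$, whose points are written $z=(x,v)$ or $z'=(y,w)$, we study nonnegative distributional solutions of
\begin{equation}\label{KFP}
\partial_tf+v\cdot\nabla_xf=\Delta_vf^m+\nabla_v\cdot(v\,f)\,.
\end{equation}
The right-hand side is $\nabla_v\cdot\big(f\,(\nabla_vP_m(f)+v)\big)$, where $P_m(f)=\frac m{m-1}f^{m-1}$ if $m>1$ and $P_1(f)=\log f$. Set $U(r)=r^m/(m-1)$ if $m>1$ and $U(r)=r\log r$ if $m=1$. We identify an absolutely continuous measure with its density, and omit Lebesgue's measure from integrals over $\Gamma$. On the set $\Pg$ of probability measures with finite second moment, the \emph{entropy}, the \emph{free energy} and the \emph{Fisher information} are
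\[
\cU(f)=\int U(f)\,,\qquad\Fm(f)=\cU(f)+\frac12\int|v|^2f\,,\qquad\IFm(f)=\int|\nabla_vP_m(f)+v|^2f\,.
\]
Here $\sqrt f\,\nabla_vP_m(f)$ stands for $\frac{2m}{2m-1}\nabla_vf^{m-1/2}$. The three functionals equal $+\infty$ on measures without a density, and $\IFm(f)=+\infty$ unless $f\in\Lp m$ and $\nabla_vf^{m-1/2}\in\Lp2$. Formally, $\frac d{dt}\Fm=-\IFm$ along \eqref{KFP}.

Solutions of \eqref{KFP} are to be compared with all the evolutions produced by a force field $F$, that is, with the solutions of
\begin{equation}\label{Vlasov}
\partial_t\mu_t+v\cdot\nabla_x\mu_t+\nabla_v\cdot(F_t\,\mu_t)=0\quad\text{in }\mathcal D'\big((0,T)\times\Gamma\big)\,.
\end{equation}
Following Brigati, Maas and Quattrocchi \cite{BMQ}, let $\sfd_h^2(\mu,\nu)$ be the infimum of $h\int_0^h\|F_t\|_{\Lp2(\mu_t)}^2\,dt$ over the narrowly continuous solutions of \eqref{Vlasov} which join $\mu$ to $\nu$ in time $h$, and let
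\[
|\mu_t'|_\sfd=\lim_{h\to0_+}\frac{\sfd_h(\mu_t,\mu_{t+h})}h\,.
\]
We borrow one result from kinetic optimal transport, the static form of this definition \cite[Theorem~1.2]{BMQ}: for all $\mu,\nu\in\Pg$ and $h>0$,
\begin{equation}\label{static}
\sfd_h^2(\mu,\nu)=\min_{\gamma\in\Pi(\mu,\nu)}\int\ch\,d\gamma\,,\qquad\ch(z,z')=12\,\Big|\frac{y-x}h-\frac{v+w}2\Big|^2+|w-v|^2\,,
\end{equation}
where $\Pi(\mu,\nu)$ is the set of plans with marginals $\mu$ and $\nu$. The purpose of this note is to give simpler proofs of the two main results of Brigati, Carlier, Dolbeault and Quattrocchi \cite[Theorems~1 and~2]{BCDQ}.

\begin{theorem}[Chain rule and steepest descent]\label{Thm1}
Let $m\in[1,3/2]$ and $T>0$. Assume that $(\mu,F)$ solves \eqref{Vlasov}, that $\mu_t=f_t\in\Pg$ for a.e.~$t$, and that
\[
\int_0^T\Big(\Fm(\mu_t)+\IFm(\mu_t)+\|F_t\|^2_{\Lp2(\mu_t)}\Big)\,dt<\infty\,.
\]
After a modification of $\mu_t$ on a negligible set of times, we have, whenever $0\le a<b\le T$,
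\begin{equation}\label{chain}
\Fm(\mu_b)-\Fm(\mu_a)=\int_a^b\!\!\int F_t\cdot\big(\nabla_vP_m(f_t)+v\big)\,d\mu_t\,dt\ge-\frac12\int_a^b\big(|\mu_t'|_\sfd^2+\IFm(\mu_t)\big)\,dt\,.
\end{equation}
The inequality is an equality for all, or equivalently almost all, $(a,b)$ if and only if $f$ solves \eqref{KFP} on $(0,T)$. In that case $|\mu_t'|_\sfd^2=\IFm(\mu_t)$ for a.e.~$t$.
\end{theorem}

\noindent The last identity is printed in \cite{BCDQ} without the square, which is a misprint. The second result concerns the implicit time discretisation.

\begin{theorem}[Convergence of the minimising movements]\label{Thm2}
Let $m\ge1$ and $\mu_0\in\Pg$ with $\Fm(\mu_0)<\infty$. For every $h\in(0,1)$, the scheme
\begin{equation}\label{JKO}
\mu_0^h=\mu_0\,,\qquad\mu_{k+1}^h\in\argmin_{\nu\in\Pg}\Big(\Fm(\nu)+\frac1{2h}\,\sfd_h^2(\mu_k^h,\nu)\Big)\,,\quad k\in\N\,,
\end{equation}
has a unique solution. The interpolations $f_t^h=\mu^h_{\lceil t/h\rceil}$ are relatively compact in $\Lp1_{\rm loc}\big(\R^+;\Lp1(\Gamma)\big)$. Every limit $f$ along a sequence $h\to0_+$ solves \eqref{KFP} with initial datum $\mu_0$. It belongs to $\mathrm C\big(\R^+;\Lp1(\Gamma)\big)$, and the convergence in $\Lp1(\Gamma)$ is locally uniform in time. If $m\le3/2$, then $f$ achieves equality in \eqref{chain}.
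\end{theorem}

\noindent The validity of \eqref{chain} for all times and the uniformity of the convergence are not stated in \cite{BCDQ}; they come at no extra cost. The case $m=1$ is treated together with the others. The argument differs from the original one in four places.
\begin{itemize}
\item In the frame of free transport, \eqref{Vlasov} is preserved by ordinary convolution, and the chain rule reduces to dominated convergence through the bound \eqref{pointwise}. This replaces the space-time regularisation, the estimate of the Fisher information in $x$ and the Wasserstein chain rule used in \cite{BCDQ}.
\item After completing a square, a step of \eqref{JKO} is seen to transform \emph{every} translation of $\Gamma$ into another one (Lemma~\ref{Lem:translation}). In \cite{BCDQ} only translations in $x$ are used, and compactness in $v$ and $t$ is drawn from the Fisher information and the theorem of Rossi and Savar\'e \cite{RS}. Here the Arzel\`a--Ascoli argument is enough.
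\item The $\Lp1$-contraction is proved directly on the whole space (Lemma~\ref{Lem:contraction}). In \cite{BCDQ} it is imported from bounded domains by $\Gamma$-convergence.
\item Maximal dissipation is read off from the equality case of Theorem~\ref{Thm1}. No variational interpolation is needed, and hence no second compactness argument.
\end{itemize}

\medskip We now indicate where the ideas come from. The variational approach to diffusions goes back to \cite{JKO,Otto} and is developed in \cite{AGS}. For $m=1$, kinetic schemes such as \eqref{JKO} were studied in \cite{HJ,DPZ}. From \cite{BCDQ} we keep the strategy of proving the chain rule by convolution and Jensen's inequality, the use of the $\Lp1$-contraction for compactness, and the identification of the limit through $f^{m-1/2}$. Our mollification amounts to the Galilean convolution of \cite{BMQ,BCDQ} without its average in time. For $m=1$, Li and Lu \cite{LL} also obtain an entropy chain rule along controlled kinetic paths, by localisation. Lemma~\ref{Lem:speed} is known from \cite{BMQ}, and we include a proof. The $\Lp1$-contraction of minimising movements is due to Jacobs, Kim and Tong \cite{JKT}, who rely on duality. Our proof is a variant of the exchange arguments behind the comparison principles of Alexander, Kim and Yao \cite{AKY} and of L\'eger and Sylvestre \cite{LS}. The closest precedent for our compactness argument is due to Brigati, Carlier and Dolbeault \cite{BCD}. They propagate an $\Lp1$ modulus of continuity in $(x,v)$ along a splitting scheme for the equation without friction, and they also write that equation in the frame of free transport. Lemma~\ref{Lem:translation} is what makes their method available for the fully implicit scheme \eqref{JKO}. Existence results for \eqref{KFP} by other means can be found in \cite{BDM}.

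\medskip Section~\ref{Sec:Chain} contains the proof of Theorem~\ref{Thm1}. Convergence of the scheme is established in Section~\ref{Sec:JKO}, and the dissipation of its limits in Section~\ref{Sec:Dissipation}.

\section{The chain rule and the curves of steepest descent}\label{Sec:Chain}

The restriction $m\le3/2$ is needed only in Steps~2 and~4.

\step{Step 1: Preliminaries.} The free transport $\cG_t(x,v)=(x+tv,v)$ leaves $\cU$ and $\Fm$ invariant. Since $r\log r\ge-|z|\,r-e^{-|z|}$, we have
\begin{equation}\label{lower}
\Fm(\mu)\ge\cU(\mu)\ge-C-\int|z|\,d\mu\,.
\end{equation}
It is classical that $\cU$ and $\Fm$ are lower semicontinuous along narrowly convergent sequences with bounded second moments \cite{JKO,AGS}. The next lemma relates the various forms of the pressure gradient.

\begin{lemma}\label{Lem:powers}
Let $0\le f\in\Lp1\cap\Lp m(\Gamma)$ and $p\in\Lp2(f)$, and let $\partial$ be the derivative in a fixed direction of $\Gamma$. If the distributional identity $\partial f^\alpha=\frac\alpha m\,f^{\alpha+1-m}\,p$ holds for one exponent $\alpha\in[m-1/2,m]$, then it holds for all of them.
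\end{lemma}
\begin{proof}
In this range, $f^\alpha$ and $f^{\alpha+1-m}|p|\le(\sqrt f+f)\,|p|$ are locally integrable. To pass from $\alpha$ to $\beta$, let $0\le\chi_n\in\mathrm C_c(0,\infty)$ increase to $1$ and set $\Phi_n(r)=\frac\beta\alpha\int_0^r\chi_n(s)\,s^{\beta/\alpha-1}\,ds$. This function is $\mathrm C^1$ and Lipschitz, so $\partial\,\Phi_n(f^\alpha)=\chi_n(f^\alpha)\,\frac\beta m\,f^{\beta+1-m}\,p$. Let $n\to\infty$ by dominated convergence.
\end{proof}

If $\IFm(f)<\infty$, then $\nabla_vf^{m-1/2}$ vanishes a.e.~on $\{f=0\}$, and $p=\nabla_vP_m(f)\in\Lp2(f)$ is defined by the identity with $\alpha=m-1/2$. The choices $\alpha=m$ and $\alpha=1$ give
\begin{equation}\label{powers}
\nabla_vf^m=f\,p\qquad\text{and, if $m\le3/2$,}\qquad m\,\nabla_vf=f^{2-m}\,p\,.
\end{equation}
Thus, for curves with integrable Fisher information, \eqref{KFP} is exactly \eqref{Vlasov} with the force $-(p+v)$. Moreover $\int v\cdot p\,f=-d\int f^m$, so that $\IFm$ agrees with the expanded expression taken as a definition in \cite{BCDQ}.

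Call $(\mu,F)$ a \emph{Vlasov pair} if it solves \eqref{Vlasov}, $\mu_t\in\Pg$ for a.e.~$t$, and $F\in\Lp2(d\mu_t\,dt)$. The second moments of such a curve are bounded in time. Indeed, let $\theta$ be smooth and concave, equal to the identity near $0$ and constant near infinity, and let $\phi_R=R\,\theta(|z|^2/R)$. From $0\le\theta'\le1$ and $r\,\theta'(r)\le\theta(r)$ we get $|v\cdot\nabla_x\phi_R+F\cdot\nabla_v\phi_R|\le2\,\phi_R+|F|^2$. It suffices to test \eqref{Vlasov} with $\phi_R$, apply Gr\"onwall's lemma and let $R\to\infty$.

The field $(v,F)$ is therefore integrable. By \cite[Lemma~8.1.2]{AGS} we can, and always do, choose a representative of $t\mapsto\mu_t$ which is narrowly continuous on $[0,T]$. It satisfies
\begin{equation}\label{weak}
\int\phi_b\,d\mu_b-\int\phi_a\,d\mu_a=\int_a^b\!\!\int\big(\partial_t\phi+v\cdot\nabla_x\phi+F\cdot\nabla_v\phi\big)\,d\mu_t\,dt
\end{equation}
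for all $0\le a<b\le T$ and $\phi\in\mathrm C_c^1([0,T]\times\Gamma)$. A cut-off extends \eqref{weak} to $\phi=|v|^2/2$.

\step{Step 2: Mollification in the frame of free transport.} Let $(\mu,F)$ be as in Theorem~\ref{Thm1} and $p_t=\nabla_vP_m(f_t)$. By Step~1 and \eqref{lower}, $\Fm(\mu_t)$ is bounded from below. Hence $\IFm(\mu_t)$ is integrable and $p\in\Lp2(d\mu_t\,dt)$. In view of \eqref{weak} with $\phi=|v|^2/2$, the equality in \eqref{chain} reduces to
\begin{equation}\label{entropy}
\cU(\mu_b)-\cU(\mu_a)=\int_a^b\!\!\int F_t\cdot p_t\,d\mu_t\,dt\,.
\end{equation}
Set $(g_t,G_t,q_t)=(f_t,F_t,p_t)\circ\cG_t$ and $L_t=\nabla_v-t\,\nabla_x$. In these variables, \eqref{Vlasov} and \eqref{powers} read
\[
\partial_tg+L_t\cdot(g\,G)=0\,,\qquad m\,L_tg=g^{2-m}\,q\,,
\]
and the coefficients of $L_t$ do not depend on $z$. With a standard compactly supported mollifier $\eta_\eps$ on $\Gamma$, let
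\[
\rho_t=\eta_\eps*(\cG_{-t})_\#\mu_t\,,\qquad j_t=\eta_\eps*(g_t\,G_t)\,,\qquad U_\eps(r)=U(r+\eps)-U(\eps)\,.
\]
Then $\rho_t=\eta_\eps*g_t$ for a.e.~$t$, and \eqref{weak} with $\phi_t=\eta_\eps\big(z-\cG_{-t}(\cdot)\big)$ gives $\rho_b(z)-\rho_a(z)=-\int_a^bL_t\cdot j_t(z)\,dt$ for every $z$. The function $U_\eps$ is smooth on $[0,\infty)$ and vanishes at $0$. Also, $\rho$ and $\nabla\rho$ are bounded, while $j$ and $\nabla j$ are integrable on $(0,T)\times\Gamma$. We may therefore differentiate $U_\eps(\rho)$ in time and integrate by parts:
\begin{equation}\label{epschain}
\int U_\eps(\rho_b)-\int U_\eps(\rho_a)=\int_a^b\!\!\int H_\eps\,dt\,,\qquad H_\eps=m\,(\rho+\eps)^{m-2}\,L_t\rho\cdot j\,.
\end{equation}

Since $0\le3-2m\le1$, Jensen's inequality gives $\eta_\eps*g^{3-2m}\le\rho^{3-2m}$, with the convention $0^0=1$. By the Cauchy--Schwarz inequality,
\[
|m\,L_t\rho|^2=\big|\eta_\eps*(g^{2-m}q)\big|^2\le\rho^{3-2m}\;\eta_\eps*(g\,|q|^2)\,,\qquad|j|^2\le\rho\;\eta_\eps*(g\,|G|^2)\,.
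\]
The resulting factor $(\rho+\eps)^{m-2}\rho^{2-m}$ is at most $1$, so
\begin{equation}\label{pointwise}
|H_\eps|\le\tfrac12\,\eta_\eps*\big(g\,|q|^2+g\,|G|^2\big)\,.
\end{equation}
As $\eps\to0_+$, this majorant converges a.e.~and in $\Lp1\big((0,T)\times\Gamma\big)$. Moreover $H_\eps\to g\,q\cdot G$ a.e. On $\{g>0\}$ this is Lebesgue's differentiation theorem, and on $\{g=0\}$ the majorant tends to $0$. By dominated convergence with converging majorants, the right-hand side of \eqref{epschain} tends to that of \eqref{entropy}.

As for the left-hand side, we claim that $\int U_\eps(\rho_t)\to\cU(\mu_t)$ for every $t$. By convexity, $U_\eps$ decreases to $U$ as $\eps\to0_+$. The lower limit is thus at least $\cU(\mu_t)$, by lower semicontinuity. If $\cU(\mu_t)<\infty$, Jensen's inequality gives $\int U_\eps(\rho_t)\le\int U_\eps(f_t)$, and the latter integral is finite and decreases to $\cU(\mu_t)$. The claim follows. Since $\cU(\mu_t)$ is finite for some $t$, the limit of \eqref{epschain} shows that it is finite for all $t$ and that \eqref{entropy} holds.

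\step{Step 3: The speed of a Vlasov pair.} For $h\in(0,1)$, the expression of $\ch$ gives
\begin{equation}\label{displacement}
|w-v|\le\sqrt{\ch}\,,\qquad|y-x-hw|\le h\sqrt{\ch}\,,\qquad|z'-z|\le h\,|v|+2\sqrt{\ch}\,.
\end{equation}
Given an optimal plan $\gamma\in\Pi(\mu,\nu)$ in \eqref{static}, let $F^\gamma(z')$ be the conditional expectation of $(w-v)/h$ given $z'$. The following estimate will serve for both theorems.

\begin{lemma}\label{Lem:Taylor}
We have $\|F^\gamma\|_{\Lp2(\nu)}\le\sfd_h(\mu,\nu)/h$ and, for every $\phi\in\mathrm C_c^\infty(\Gamma)$,
\[
\Big|\int\phi\,d(\nu-\mu)-h\int\big(v\cdot\nabla_x\phi+F^\gamma\cdot\nabla_v\phi\big)\,d\nu\,\Big|\le C_\phi\,\Big(h^2\int(1+|v|^2)\,d\mu+\sfd_h^2(\mu,\nu)\Big)\,.
\]
\end{lemma}
\begin{proof}
The first bound is Jensen's inequality. By Taylor's formula at $z'$ and \eqref{displacement},
\[
\phi(z')-\phi(z)=h\,w\cdot\nabla_x\phi(z')+(w-v)\cdot\nabla_v\phi(z')+O\big(h\sqrt{\ch}+h^2|v|^2+\ch\big)\,.
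\]
Use $h\sqrt{\ch}\le h^2+\ch$ and integrate against $\gamma$.
\end{proof}

\begin{lemma}\label{Lem:speed}
If $(\mu,F)$ is a Vlasov pair, then $|\mu_t'|_\sfd$ exists and is at most $\|F_t\|_{\Lp2(\mu_t)}$ for a.e.~$t$. Moreover, there is a Vlasov pair $(\mu,\bar F)$ such that $|\mu_t'|_\sfd=\|\bar F_t\|_{\Lp2(\mu_t)}$ for a.e.~$t$.
\end{lemma}
\begin{proof}
By definition, $\sfd_h^2(\mu_t,\mu_{t+h})\le h\int_t^{t+h}\|F_s\|^2_{\Lp2(\mu_s)}\,ds$. Hence the upper limit of $\sfd_h(\mu_t,\mu_{t+h})/h$ is at most $\|F_t\|_{\Lp2(\mu_t)}$ for a.e.~$t$. Let $\ell(t)$ be the lower limit. Let $\bar F$ be the orthogonal projection of $F$, in $\Lp2(d\mu_t\,dt)$, onto the closure of $\big\{\nabla_v\phi:\phi\in\mathrm C_c^\infty((0,T)\times\Gamma)\big\}$. Then $(\mu,\bar F)$ is a Vlasov pair, so the upper bound also holds for $\bar F$. It remains to show that $\|\bar F_t\|_{\Lp2(\mu_t)}\le\ell(t)$.

Fix $\phi\in\mathrm C_c^\infty(\Gamma)$. Apply Lemma~\ref{Lem:Taylor} to $(\mu_t,\mu_{t+h})$, divide by $h$, and let $h\to0_+$ along a sequence realising $\ell(t)$. Comparison with \eqref{weak} and narrow continuity give, for a.e.~$t$,
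\[
\int\bar F_t\cdot\nabla_v\phi\,d\mu_t\le\ell(t)\,\|\nabla_v\phi\|_{\Lp2(\mu_t)}\,.
\]
By separability in the $\mathrm C^1$ norm, the exceptional set can be taken independent of $\phi$. We conclude by choosing test functions $\phi^n$ such that $\nabla_v\phi^n_t\to\bar F_t$ in $\Lp2(\mu_t)$ for a.e.~$t$.
\end{proof}

\step{Step 4: End of the proof.} Let $\xi_t=p_t+v$, so that $\IFm(\mu_t)=\|\xi_t\|^2_{\Lp2(\mu_t)}$. Step~2 applies to every force $F$ which makes $(\mu,F)$ a Vlasov pair. With the force $\bar F$, it yields
\begin{equation}\label{deficit}
\Fm(\mu_b)-\Fm(\mu_a)+\frac12\int_a^b\big(|\mu_t'|_\sfd^2+\IFm(\mu_t)\big)\,dt=\frac12\int_a^b\|\bar F_t+\xi_t\|^2_{\Lp2(\mu_t)}\,dt\,.
\end{equation}
This proves the inequality in \eqref{chain}. If equality holds for a.e.~$(a,b)$, then $\bar F=-\xi$ and $f$ solves \eqref{KFP}. Conversely, if $f$ solves \eqref{KFP}, then $(\mu,-\xi)$ is a Vlasov pair. By Step~2, the left-hand side of \eqref{deficit} is then $\frac12\int_a^b\big(|\mu_t'|_\sfd^2-\IFm(\mu_t)\big)\,dt$, and its integrand is nonpositive by Lemma~\ref{Lem:speed}. Both sides therefore vanish, and $|\mu_t'|_\sfd^2=\IFm(\mu_t)$ a.e. Theorem~\ref{Thm1} is proved.\qed

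\section{Strong convergence of the scheme}\label{Sec:JKO}

Throughout this section $m\ge1$ is arbitrary. We fix $T>0$ and set $N=\lceil T/h\rceil$. Constants $C$ may depend on $T$ and $\mu_0$, but not on $h\in(0,1)$. We write $W$ for the usual $2$-Wasserstein distance on $\Gamma$.

\step{Step 1: Well-posedness and a priori bounds.} By \eqref{static}, one step of the scheme from $\mu\in\Pg$ consists in minimising
\begin{equation}\label{onestep}
\cU(\nu)+\int\kappa_h\,d\gamma\,,\qquad\kappa_h=\frac{\ch}{2h}+\frac{|w|^2}2\,,
\end{equation}
over all plans $\gamma$ with first marginal $\mu$, where $\nu\in\Pg$ is the second marginal of $\gamma$. For fixed $h$ we have $\kappa_h\ge c\,|z'|^2-c'\,|z|^2$ with $c>0$. By \eqref{lower}, minimising sequences have bounded second moments, and a minimiser exists by lower semicontinuity. Its second marginal, denoted by $S_h\mu$, is unique because \eqref{onestep} is convex in $\gamma$ and $U$ is strictly convex. Thus $\mu_{k+1}^h=S_h\mu_k^h$. We let $\gamma_k$ be a corresponding minimiser, which is optimal in \eqref{static}.

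Set $\delta_k=\sfd_h(\mu_k^h,\mu_{k+1}^h)$, $R_k^2=\int|z|^2\,d\mu_k^h$ and $E=\frac1h\sum_{k<N}\delta_k^2$. The competitor $(\cG_h)_\#\mu_k^h$ has zero cost in \eqref{JKO}. Together with \eqref{displacement}, this gives
\[
\Fm(\mu_{k+1}^h)+\frac{\delta_k^2}{2h}\le\Fm(\mu_k^h)\,,\qquad R_{k+1}-R_k\le W(\mu_k^h,\mu_{k+1}^h)\le h\,R_k+2\,\delta_k\,.
\]
As $\sum_{k<N}\delta_k\le\sqrt{(T+1)\,E}$, the second estimate shows that $R_k\le C\,(1+\sqrt E)$ for $k\le N$. The first one and \eqref{lower} then give $E/2\le C+R_N\le C\,(1+\sqrt E)$. Consequently, for $s,t\in[0,T]$,
\begin{equation}\label{apriori}
E\le C\,,\qquad\int\big(|z|^2f_t^h+(f_t^h)^m\big)\le C\,,\qquad W(f_t^h,f_s^h)\le C\sqrt{|t-s|+h}\,.
\end{equation}

\step{Step 2: The discrete force.} Let $F_t^h=F^{\gamma_k}$ for $t\in(kh,(k+1)h]$. By Lemma~\ref{Lem:Taylor},
\begin{equation}\label{force}
\int_0^{Nh}\!\!\int|F_t^h|^2f_t^h\,dt\le E\le C\,.
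\end{equation}
Sum the second estimate of that lemma over $k<\lceil t/h\rceil$. The errors add up to $O(h)$, and the part of the last time step which lies beyond $t$ contributes $O(\sqrt h)$ by \eqref{force}. Hence, for $t\le T$ and $\phi\in\mathrm C_c^\infty(\Gamma)$,
\begin{equation}\label{approx}
\int\phi\,f_t^h-\int\phi\,d\mu_0=\int_0^t\!\!\int\big(v\cdot\nabla_x\phi+F_s^h\cdot\nabla_v\phi\big)\,f_s^h\,ds+O(\sqrt h)\,.
\end{equation}

To compute $F^h$, take $\psi\in\mathrm C_c^\infty(\Gamma;\R^d)$ and perturb $\gamma_k$ by moving $z'$ to $z'+s\,\big(\frac h2\,\psi(z'),\psi(z')\big)$. This does not change the first square in $\ch$. The Jacobian of the map is $1+s\,D_h\cdot\psi+O(s^2)$, with $D_h=\nabla_v+\frac h2\nabla_x$. The derivative of \eqref{onestep} at $s=0$ must vanish, which means that
\[
-\int(\mu_{k+1}^h)^m\,D_h\cdot\psi+\int\Big(\frac{w-v}h+w\Big)\cdot\psi(z')\,d\gamma_k=0\,.
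\]
In other words, $D_h(f^h)^m=-f^h\,(F^h+v)$. By Lemma~\ref{Lem:powers}, applied to each component,
\begin{equation}\label{EL}
\sqrt{f^h}\,F^h=-\tfrac{2m}{2m-1}\,D_h(f^h)^{m-1/2}-v\,\sqrt{f^h}\,.
\end{equation}

\step{Step 3: Translations and $\Lp1$-contraction.} For $\zeta\in\Gamma$, write $\tau_\zeta f=f(\cdot-\zeta)$. Consider the linear map
\[
M_h(x,v)=\Big(x+\frac h2\Big(v+\frac v{1+h}\Big),\,\frac v{1+h}\Big)\,,
\]
which is a discrete version of the damped motion $x'=v$, $v'=-v$. Its inverse is $(y,w)\mapsto\big(y-h\,(1+\frac h2)\,w,\,(1+h)\,w\big)$, so that $\|M_h^{-1}\|\le1+2h$.

\begin{lemma}\label{Lem:translation}
For every $\zeta\in\Gamma$ we have $S_h\circ\tau_\zeta=\tau_{M_h\zeta}\circ S_h$.
\end{lemma}
\begin{proof}
Completing the square in $w$ gives
\[
2h\,\kappa_h(z,z')=12\,\Big|\frac{y-x}h-\frac{v+w}2\Big|^2+(1+h)\,\Big|w-\frac v{1+h}\Big|^2+\frac h{1+h}\,|v|^2\,.
\]
The first two terms are squares of linear expressions which vanish when $z'=M_hz$. They are thus invariant under $(z,z')\mapsto(z+\zeta,z'+M_h\zeta)$. This map induces a bijection between the plans starting from $\mu$ and those starting from $\tau_\zeta\mu$. It preserves the entropy of the second marginal, and the integral of the third term depends only on the first marginal. So \eqref{onestep} changes by a constant, and minimisers are mapped to minimisers.
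\end{proof}

\begin{lemma}\label{Lem:contraction}
For any densities $\mu_1,\mu_2\in\Pg$ we have $\|S_h\mu_1-S_h\mu_2\|_{\Lp1}\le\|\mu_1-\mu_2\|_{\Lp1}$.
\end{lemma}
\begin{proof}
Let $\pi_i$ minimise \eqref{onestep} for $\mu_i$, let $\nu_i=S_h\mu_i$, and let $A=\{\nu_1>\nu_2\}$. Denote by $\lambda_1$ and $\lambda_2$ the first marginals of $\pi_1|_{\Gamma\times A}$ and $\pi_2|_{\Gamma\times A^c}$. It is enough to prove that they are mutually singular. Indeed, if $\lambda_1(B^c)=\lambda_2(B)=0$ for a Borel set $B$, then
\[
\nu_1(A)=\pi_1(B\times A)\le\mu_1(B)\,,\qquad\nu_2(A)\ge\pi_2(B\times A)=\mu_2(B)\,.
\]
Hence $\int(\nu_1-\nu_2)_+\le\int(\mu_1-\mu_2)_+$, which is the result since all the masses are equal.

Suppose that $\lambda=\lambda_1\wedge\lambda_2\ne0$. Multiplying the two restricted plans by $\frac{d\lambda}{d\lambda_i}(z)\le1$, we get measures $\sigma_i\le\pi_i$ with the same first marginal $\lambda$. Their second marginals are densities $u_1\le\nu_1\mathbf 1_A$ and $u_2\le\nu_2\mathbf 1_{A^c}$. For $s\in(0,1]$, exchange a fraction $s$ of these pieces. The plans
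\[
\pi_1-s\,(\sigma_1-\sigma_2)\qquad\text{and}\qquad\pi_2+s\,(\sigma_1-\sigma_2)
\]
are admissible for $\mu_1$ and $\mu_2$, and their sum is still $\pi_1+\pi_2$. With $u=u_1-u_2$, minimality thus gives
\begin{equation}\label{exchange}
\int\frac{\Psi_s-\Psi_0}s\ge0\,,\qquad\text{where}\quad\Psi_s=U(\nu_1-s\,u)+U(\nu_2+s\,u)\,.
\end{equation}
At each point, $\Psi_s$ is convex in $s$, and $\Psi_s\le U(\nu_1+\nu_2)$ because $U$ is superadditive. Both $\Psi_0$ and $U(\nu_1+\nu_2)$ are integrable. The integrand in \eqref{exchange} vanishes where $u=0$. Elsewhere it decreases, as $s\to0_+$, to
\[
-\big(U'(\nu_1)-U'(\nu_2)\big)\,u\in[-\infty,0]\,.
\]
This limit is negative on $\{u_1>0\}$, a set of positive measure. By monotone convergence, \eqref{exchange} fails for small $s$, a contradiction.
\end{proof}

\step{Step 4: Compactness.} The two lemmas give $\|\tau_\zeta\mu_{k+1}^h-\mu_{k+1}^h\|_{\Lp1}\le\|\tau_{M_h^{-1}\zeta}\,\mu_k^h-\mu_k^h\|_{\Lp1}$. By induction, for all $t\le T$ and $\zeta\in\Gamma$,
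\begin{equation}\label{modulus}
\|\tau_\zeta f_t^h-f_t^h\|_{\Lp1}\le\omega\big(e^{2(T+1)}\,|\zeta|\big)\,,\qquad\omega(r)=\sup_{|\zeta'|\le r}\|\tau_{\zeta'}\mu_0-\mu_0\|_{\Lp1}\,.
\end{equation}
Since $\mu_0\in\Lp1(\Gamma)$, we have $\omega(r)\to0$ as $r\to0_+$. By \eqref{apriori}, \eqref{modulus} and the Riesz--Fr\'echet--Kolmogorov theorem, all the $f_t^h$ with $t\le T$ and $h\in(0,1)$ lie in one compact subset $K$ of $\Lp1(\Gamma)$.

Two sequences in $K$ whose $W$-distance tends to $0$ have the same limit along any common convergent subsequence, so their $\Lp1$-distance tends to $0$. By \eqref{apriori}, it follows that $\|f_t^h-f_s^h\|_{\Lp1}\to0$ uniformly as $|t-s|+h\to0$. The diagonal argument of Arzel\`a and Ascoli now shows that every sequence $h\to0_+$ has a subsequence along which
\[
\sup_{t\le T}\|f_t^h-f_t\|_{\Lp1}\to0\quad\text{for every }T\,,\qquad\text{with}\quad f\in\mathrm C\big(\R^+;\Lp1(\Gamma)\big)\,,\quad f_0=\mu_0\,.
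\]
If $h$ tends instead to a positive limit, then on $[0,T]$ the curves $f^h$ take a bounded number of values in $K$ and their jump times converge. A subsequence then converges in $\Lp1\big((0,T)\times\Gamma\big)$. This proves the compactness statements of Theorem~\ref{Thm2}.

\step{Step 5: Passage to the limit.} Let $f^h\to f$ with $h\to0_+$ as above. By Fatou's lemma, $f$ inherits the bounds on the moments and on the $\Lp m$ norm in \eqref{apriori}. On $(0,T)\times\Gamma$ we have $\sqrt{f^h}\to\sqrt f$ in $\Lp2$. We also have $(f^h)^{m-1/2}\to f^{m-1/2}$ in $\Lp1_{\rm loc}$, because this sequence converges locally in measure and is bounded in $\Lp{2m/(2m-1)}$. Hence \eqref{EL} passes to the limit in the sense of distributions. Its left-hand side is bounded in $\Lp2$ by \eqref{force}, so
\begin{equation}\label{limitforce}
\sqrt{f^h}\,F^h\rightharpoonup-\tfrac{2m}{2m-1}\,\nabla_vf^{m-1/2}-v\,\sqrt f\qquad\text{weakly in }\Lp2\big((0,T)\times\Gamma\big)\,.
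\end{equation}
In particular $\int_0^T\IFm(f_t)\,dt<\infty$, and the limit is $-\sqrt f\,\xi$ with $\xi=\nabla_vP_m(f)+v$. Multiplying by $\sqrt{f^h}$ and using \eqref{powers}, we find that $f^hF^h$ converges weakly in $\Lp1$ to $-f\,\xi=-\nabla_vf^m-v\,f$. The limit of \eqref{approx} is therefore
\[
\int\phi\,f_t-\int\phi\,d\mu_0=\int_0^t\!\!\int\Big(\big(v\cdot\nabla_x\phi-v\cdot\nabla_v\phi\big)\,f_s+\Delta_v\phi\;f_s^m\Big)\,ds
\]
for all $t\ge0$ and $\phi\in\mathrm C_c^\infty(\Gamma)$. This is \eqref{KFP} with initial datum $\mu_0$.

\section{Maximal dissipation of the limit curves}\label{Sec:Dissipation}

Let $\mu_t=f_t$ be a limit of the scheme and let $T>0$.

\step{Step 1: The range $m\in[1,3/2]$.} By lower semicontinuity, $\Fm(\mu_t)\le\Fm(\mu_0)$. We have just seen that $\int_0^T\IFm(\mu_t)\,dt<\infty$ and that $(\mu,-\xi)$ is a Vlasov pair. Theorem~\ref{Thm1} therefore applies. As $f$ solves \eqref{KFP}, equality holds in \eqref{chain}. The proof of Theorem~\ref{Thm2} is complete.\qed

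\step{Step 2: A one-sided inequality for all $m\ge1$.} Apart from the two theorems, De Giorgi's interpolation is used in \cite{BCDQ} to show that, for every $m\ge1$,
\begin{equation}\label{EDI}
\Fm(\mu_t)+\frac12\int_0^t\big(|\mu_s'|_\sfd^2+\IFm(\mu_s)\big)\,ds\le\Fm(\mu_0)\,.
\end{equation}
This by-product can also be recovered without it. By McCann's theorem \cite{McCann}, $\cU$ is convex along the displacement interpolation of any plan which is optimal for a squared Euclidean norm. The kinetic energy is clearly convex along it too. Now $\ch$ is a positive definite quadratic form in $z'-\cG_hz$, so $\Fm$ is convex along $\nu_s=\big((1-s)\,\cG_hz+s\,z'\big)_\#\gamma_k$. Since $\sfd_h(\mu_k^h,\nu_s)\le s\,\delta_k$, the choice $\nu=\nu_s$ in \eqref{JKO} gives
\[
(1-s)\,\big(\Fm(\mu_{k+1}^h)-\Fm(\mu_k^h)\big)+(1-s^2)\,\frac{\delta_k^2}{2h}\le0\,.
\]
Divide by $1-s$, let $s\to1$ and sum over $k$. With Lemma~\ref{Lem:Taylor}, we obtain $\Fm(f_t^h)+\int_0^t\!\int|F_s^h|^2f_s^h\,ds\le\Fm(\mu_0)$. By \eqref{limitforce} and lower semicontinuity, $\Fm(\mu_t)+\int_0^t\IFm(\mu_s)\,ds\le\Fm(\mu_0)$. This implies \eqref{EDI}, because $|\mu_s'|_\sfd^2\le\IFm(\mu_s)$ by Lemma~\ref{Lem:speed}.

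\end{document}
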